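\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\Cox{\hfill$\Box$\medskip}
\def\ee{\epsilon}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\Z{{\bf Z}}
\def\one{{\bf 1}}

\begin{document}
\begin{center}
{\large\bf RANDOM WALKS IN VARYING DIMENSIONS ON GROUPS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{3ex}
\begin{center}
{\bf Abstract}
\end{center}
We solve Kesten's recurrence problem for random walks which interlace finitely many step distributions according to a fixed schedule. A finitely generated group carries a recurrent walk of this kind, with lazy steps of bounded range, if and only if it is virtually polycyclic. For symmetric steps, we determine exactly which families of distributions can be interlaced recurrently.

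\section{Introduction}

P\'olya's theorem has a definitive form on groups. Answering a question of Kesten, Varopoulos (1986) proved that a finitely generated group carries an irreducible recurrent random walk exactly when it is virtually $\Z^d$ with $d\le2$; see Woess (2000, Theorem 3.24). (A group has a property {\em virtually} if a subgroup of finite index has it.) Here the steps are identically distributed. Benjamini, Pemantle and Peres (1996) found that the barrier at dimension 2 can be crossed once the step distribution may depend on time. Steps of dimensions $d_1<\cdots<d_k$ can be interlaced recurrently, each occurring infinitely often, precisely when $d_1$ and all the gaps $d_{j+1}-d_j$ are at most 2. Every $\Z^d$ is therefore recurrent in this wider sense, and Kesten's question arises again:
\begin{quote}
Which groups carry a recurrent random walk with independent increments, if these need not be identically distributed?
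\end{quote}
To exclude degenerate examples, we ask that each step distribution charge the identity, that each be used infinitely often, and that together they generate the group.

For bounded steps the answer is the class of {\em virtually polycyclic} groups, which are the groups built from finite groups and copies of $\Z$ by finitely many extensions. The number of copies of $\Z$ is the {\em Hirsch length} $h(G)$, and recurrence with $k$ distributions forces $h(G)\le2k$. This boundary is not visible in the volume growth or in the usual return probabilities. Consider $\Z^2\rtimes_A\Z$ with $A$ hyperbolic, the Baumslag--Solitar group $BS(1,2)$, and the lamplighter group $\Z_2\wr\Z$. All three grow exponentially, and on each, lazy simple random walk has return probabilities $\exp(-\Theta(n^{1/3}))$ (see Pittet and Saloff-Coste (2003)). Two distributions can be interlaced recurrently on the first. On the other two, every interlacing of bounded steps is transient.

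The classification follows from a criterion for a given family of distributions, Proposition~\ref{pr:rec} and Theorem~\ref{th:main}. For one distribution the criterion is that of Varopoulos, and for nested lattices it is that of Benjamini, Pemantle and Peres. The recurrent examples are obtained by their method. The substance of this paper is the converse. In $\Z^d$ one proves transience by projecting onto suitable coordinates. In a general group there may be no quotient onto which to project, and the normal subgroups have to be produced from recurrence itself.

Nguyen (2015), extending work of Tao (2017), found nilpotent structure in inhomogeneous walks with polynomially large point probabilities. Such results do not decide recurrence here, because a sparse schedule can make the expected number of returns infinite on any finitely generated group. We borrow from those papers the use of $\|fg-f\|/\|f\|$ as a length function; the counting argument that accompanies it goes back to Coulhon and Saloff-Coste (1993). Our one deep input is the structure theorem of Tessera and Tointon (2021), which rests on the theory of approximate groups. Adaptive interlacings in Euclidean space were studied by Peres, Popov and Sousi (2013) and by Eldan, Nazarov and Peres (2018).

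\section{Statement of results}

Let $\mu_1,\ldots,\mu_k$ be distributions on a countable group $G$ with identity $e$. Elements of $[k]=\{1,\ldots,k\}$ are called {\em letters}. For $I\subseteq[k]$, let $G_I$ be the subgroup generated by the supports of the $\mu_i$ with $i\in I$. We assume that:
\begin{equation}\label{eq:ass}
\mu_i(e)>0\ \mbox{ and $G_{\{i\}}$ is finitely generated for each $i$, and }\ G_{[k]}=G.
\end{equation}

\noindent{\bf Definition:} A {\em schedule} is a sequence of letters $\sigma(1),\sigma(2),\ldots$ in which every letter occurs infinitely often. The corresponding {\em interlacing} is the walk $S_n=X_1\cdots X_n$, where the $X_n$ are independent with distributions $\mu_{\sigma(n)}$. A walk is {\em recurrent} if almost surely it visits every element infinitely often, and {\em transient} if almost surely it visits every element finitely often.

\medskip
For groups $H\le K$, write $H\prec K$ if $H$ has a subgroup $N$ of finite index such that $N$ is normal in $K$ and $K/N$ is virtually $\Z^d$ with $0\le d\le2$. Call the family $(\mu_i)$ {\em admissible} if there are sets $\emptyset=I_0\subsetneq I_1\subsetneq\cdots\subsetneq I_r=[k]$ with
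$$\{e\}=G_{I_0}\prec G_{I_1}\prec\cdots\prec G_{I_r}=G.$$
In that case $G$ is virtually polycyclic and $h(G)\le2r\le2k$. We begin with the easy half of the criterion.

\begin{pr}\label{pr:rec}
Let the $\mu_i$ be symmetric and finitely supported, and satisfy (\ref{eq:ass}). If the family is admissible, then some interlacing is recurrent.
\end{pr}

\noindent{\sc Proof:} Say that $I$ {\em explores} if, for every finite $F\subseteq G_I$ and $\ee>0$, the walk run along some finite word in the letters of $I$ visits all of $F$ with probability at least $1-\ee$. The empty set explores. Suppose that $I$ explores, that $I\subset J$, and that $H=G_I\prec K=G_J$ with $N$ as above. We show that $J$ explores.

Let the word $v$ list the letters of $J\setminus I$ and then list them in reverse order. Let $\nu$ be the law in $K/N$ of the resulting product of steps, and let $\lambda$ be uniform on $H/N$. Then $\lambda*\nu*\lambda$ is symmetric, has finite support, and generates $K/N$. By the classical theorem it defines a recurrent walk there.

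Given a finite $F\subseteq K$, construct $w_0vw_1vw_2\cdots$ inductively, each $w_m$ being a word in the letters of $I$. Let $R_m$ be the finite set of possible positions when $w_m$ begins. Start $w_m$ with a word whose walk visits all of $H\cap R_m^{-1}F$ with probability at least $1-\ee2^{-m}$. Then cycle through $I$ until the product of the steps of $w_m$ has law within $\ee2^{-m}$ of $\lambda$ in total variation, modulo $N$.

Outside an event of probability $2\ee$, the left cosets of $H$ occupied during $w_1,w_2,\ldots$ can be coupled with those of the recurrent walk above. Hence all of $F$ is visited with probability at least $1-3\ee$, and a finite initial segment achieves $1-4\ee$.

It follows that $[k]$ explores. Take finite sets $F_m\uparrow G$, and concatenate words containing all letters so that, from any possible starting position, the $m$th word visits all of $F_m$ with probability at least $1-2^{-m}$. Borel--Cantelli gives recurrence. \Cox

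The main theorem is the converse. It requires no symmetry and no moments.

\begin{thm}\label{th:main}
Let $\mu_1,\ldots,\mu_k$ satisfy (\ref{eq:ass}). If the family is not admissible, then every interlacing is transient.
\end{thm}

\begin{cor}\label{cor:groups}
For a finitely generated group $G$, the following are equivalent.
\begin{quote}
$(i)$ $G$ is virtually polycyclic.

$(ii)$ Some family of symmetric, finitely supported distributions satisfying (\ref{eq:ass}) has a recurrent interlacing.

$(iii)$ Some family satisfying (\ref{eq:ass}) has an interlacing which is not transient.
\end{quote}
The least number of distributions needed in $(ii)$ or $(iii)$ is the least $r\ge1$ for which there is a chain $\{e\}=K_0\prec K_1\prec\cdots\prec K_r=G$. In particular, it is at least $h(G)/2$.
\end{cor}

\noindent{\sc Proof:} By Theorem~\ref{th:main}, $(iii)$ with $k$ distributions gives such a chain with $r\le k$, and hence $(i)$. Conversely, $(i)$ gives a subnormal series with finite or cyclic factors, which is such a chain. Given any chain, let $\mu_j$ be uniform on a finite symmetric generating set of $K_j$ containing $e$, and apply Proposition~\ref{pr:rec}. \Cox

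For bounded steps, the restriction to finitely many distributions can be removed.

\begin{cor}\label{cor:bounded}
Let $X_1,X_2,\ldots$ be independent, with values in a fixed finite subset of a group, and suppose that $\inf_n\P[X_n=e]>0$. If the elements $s$ with $\sum_n\P[X_n=s]=\infty$ generate a group which is not virtually polycyclic, then $X_1\cdots X_n$ is transient.
\end{cor}

\noindent{\sc Proof:} For a fixed small $p>0$, each $X_n$ may be sampled by choosing a random label $s$ and then using the distribution $p\delta_e+(1-p)\delta_s$. Apart from $e$, the labels occurring infinitely often are almost surely the elements in the statement. Condition on the labels and on a sufficiently long initial segment of the walk, and apply Theorem~\ref{th:main}. \Cox

\section{Proofs}

We use the following standard facts (see Segal (1983)). Virtually polycyclic groups are closed under subgroups, quotients and extensions. They are virtually torsion-free, so their finite subgroups have bounded order. A subgroup has the same Hirsch length as the whole group exactly when it has finite index. A finitely generated virtually nilpotent group of Hirsch length $d\le2$ is virtually $\Z^d$.

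Two subgroups are {\em commensurable} if their intersection has finite index in both. The elements $g$ for which $gHg^{-1}$ is commensurable with $H$ form a subgroup, the {\em commensurator} of $H$. If it is the whole group, $H$ is {\em commensurated}. Two further results will be quoted.

\begin{quote}
{\bf (A)} A commensurated subgroup of a virtually polycyclic group has a subgroup of finite index which is normal in the whole group. (This is due to Kropholler; see Caprace, Kropholler, Reid and Wesolek (2020, Theorem 10).)

{\bf (B)} For every $d$ there is an $r_0$ with the following property. Let $G$ act transitively on a connected, locally finite graph, in which a ball of some radius $r\ge r_0$ has at most $r^d$ vertices. Then $G$ has a normal subgroup $M$ with finite orbits such that $G/M$ is virtually nilpotent. (Tessera and Tointon (2021, Corollary 2.4).)
\end{quote}

For commensurable subgroups put $[H:H']=|H:H\cap H'|/|H':H\cap H'|$. Then $[H:H'][H':H'']=[H:H'']$. It follows that for a commensurated subgroup $H$ of $G$, the {\em modular function}
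$$\Delta(g)=[gHg^{-1}:H]$$
is a homomorphism which equals 1 on $H$. It is also the number of cosets $Hx$ in $HgH$ divided by the number of cosets $xH$ in $HgH$.

We start with some estimates for a finite stretch of the walk. Positive constants $c,C$ may depend on $G$ and the $\mu_i$, but never on the schedule. Fix finite generating sets $U_i$ of $G_{\{i\}}$ with $e\in U_i\subseteq\mathrm{supp}\,\mu_i$, and put $\theta=\min\{\mu_i(s)^k:i\in[k],\,s\in U_i\}$.

The {\em alphabet} of a finite word $B$ is the set of its letters. Its {\em increment} is the product of independent steps with the corresponding distributions. Subwords always consist of consecutive letters. Let $r(B)$ be the largest number of disjoint subwords of $B$ with the same alphabet as $B$; for the empty word put $r(B)=\infty$.

Call a random element of a subgroup $K$ {\em spanning for $K$} if its law is a mixture of laws $\nu$ of the following kind: for some $g\in K$ and some generating set $U\ni e$ of $K$, we have $\nu(sg)\ge\theta$ for all $s\in U$. This property is preserved under multiplication on either side by an independent random element of $K$. We have no control over $U$ beyond $|U|\le1/\theta$, so all our estimates must be uniform in the generating set.

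\begin{lem}\label{lem:span}
The increment of a word with alphabet $I$ is spanning for $G_I$.
\end{lem}

\noindent{\sc Proof:} List $I$ as $i_1,\ldots,i_t$ in order of first occurrence, and let $\xi_1,\ldots,\xi_t$ be the steps at those occurrences. Condition on all other steps. The increment becomes $\xi_1x_1\cdots\xi_tx_t$ with constants $x_j\in G_{\{i_1,\ldots,i_j\}}$. Putting $g_j=x_1\cdots x_j$, we may rewrite it as
$$\xi_1\,(g_1\xi_2g_1^{-1})\cdots(g_{t-1}\xi_tg_{t-1}^{-1})\,g_t.$$
This equals $sg_t$ with probability at least $\theta$ for each $s\in\bigcup_jg_{j-1}U_{i_j}g_{j-1}^{-1}$. By induction on $j$, the first $j$ sets in this union generate $G_{\{i_1,\ldots,i_j\}}$. \Cox

Let a group act on the right on a countable set $\Omega$. Write $(fg)(x)=f(xg^{-1})$, and let $\|\cdot\|$ be the $\ell^2$ norm. A random group element $Y$ has the doubly stochastic transition matrix $P_Y(x,y)=\P[xY=y]$, and $fP_Y=\E[fY]$. For $f\ne0$ the function
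$$\ell_f(g)=\|fg-f\|/\|f\|$$
is a {\em length}, meaning that it is nonnegative, symmetric and subadditive, and vanishes at $e$.

\begin{lem}\label{lem:norm}
$(i)$ If $Y$ is spanning for $K$ and $f\in\ell^2(\Omega)$, then $K$ has a finite generating set $U$ with
$$\theta^2\sum_{s\in U}\|fs-f\|^2\le\|f\|^2-\|fP_Y\|^2.$$
$(ii)$ Let $H$ be commensurated in $G$, with $\Delta\equiv1$. Let $f\ne0$ be a nonnegative $H$-invariant function on $H\backslash G$ with $\|f\|_1\le1$. Then $\ell_f\le1$ on at most $2/\|f\|^2$ cosets $gH$.
\end{lem}

\noindent{\sc Proof:} $(i)$ The right side is the variance of the random vector $fY$. Some component $\nu$ of the mixture has no larger variance. Its variance is
$$\frac12\sum_{y,y'}\nu(y)\nu(y')\|fy-fy'\|^2\ge\theta^2\sum_{s\in U}\|fsg-fg\|^2.$$

$(ii)$ Since $\ell_f$ vanishes on $H$, it is constant on double cosets. Each double coset contains equally many left and right cosets. So for every $a\in G$,
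$$\sum_{gH}f(Hag)=\sum_{gH}f(Hg)=\|f\|_1.$$
Hence $\sum_{gH}\langle fg,f\rangle\le1$. All terms are nonnegative, and those with $\ell_f(g)\le1$ are at least $\|f\|^2/2$. \Cox

We will repeatedly use the following fact about nonnegative sequences, proved by considering the increments of $u_j^{-\gamma}$:
\begin{equation}\label{eq:rec}
u_{j+1}\le u_j(1-cu_j^\gamma)\ \mbox{ for }0\le j<t\qquad\Longrightarrow\qquad u_t\le(c\gamma t)^{-1/\gamma}.
\end{equation}

\begin{lem}\label{lem:mix}
Let $Y$ be the increment of a word $B$ with alphabet $I$, and let $G_I$ act on $\Omega$. Put $\Pi(x,y)=1/|xG_I|$ if the orbit $xG_I$ is finite and contains $y$, and $\Pi(x,y)=0$ otherwise. Then
$$|P_Y(x,y)-\Pi(x,y)|\le C\,r(B)^{-1/4}\qquad\mbox{for all }x,y.$$
\end{lem}

\noindent{\sc Proof:} The case of the empty word is trivial. Otherwise $Y=Y_1\cdots Y_{r(B)}$ with independent factors which are spanning for $G_I$. On the orbit of $x$, define
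$$f_j=\P[xY_1\cdots Y_j=\cdot\,]-\Pi(x,\cdot).$$
Then $f_{j+1}=f_jP_{Y_{j+1}}$ and $\|f_j\|_1\le2$.

Suppose that $M=\|f_j\|_\infty>0$. Changing sign if necessary, take $z$ with $f_j(z)=M$. The set $\{f_j>M/2\}$ has at most $4/M$ points. It is not the whole orbit, since either the orbit is infinite or $f_j$ has sum zero. For any generating set $U$, a simple path of at most $4/M$ steps from $U^{\pm1}$ therefore leads from $z$ out of this set. Cauchy--Schwarz gives $\sum_{s\in U}\|f_js-f_j\|^2\ge M^3/16$.

Now $u_j=\|f_j\|^2\le2M$, so Lemma~\ref{lem:norm}$(i)$ yields $u_j-u_{j+1}\ge\theta^2u_j^3/128$. By (\ref{eq:rec}), $\|f_j\|_\infty\le u_j^{1/2}\le Cj^{-1/4}$. \Cox

\noindent{\sc Proof of Theorem~\ref{th:main}:} We use induction on $k$, for a wider class of processes. A {\em staged walk} starts at $e$ and performs an infinite sequence of {\em stages}. In each stage it is first multiplied on the right by a deterministic element of $G$, called a jump. It then takes independent steps along a prescribed finite word with alphabet $[k]$. The {\em times} of the stage are the moments just after the jump and just after each step, and $S_n$ is the position at time $n$.

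Call a deterministic set $T$ of times {\em persistent} if
$$\P[S_n=e\mbox{ for infinitely many }n\in T]>0.$$
If a finite union of sets is persistent, then so is one of the sets. We will prove:
\begin{equation}\label{eq:claim}
\mbox{\em If a staged walk has a persistent set, then the family is admissible.}
\end{equation}
This implies the theorem, since any schedule can be cut into stages, and an initial jump $x^{-1}$ turns visits to $x$ into visits to $e$.

The empty family is admissible. So let $k\ge1$, assume (\ref{eq:claim}) for smaller families, and fix a staged walk with a persistent set. By subdividing stages and inserting trivial jumps, we may suppose that the word $W$ of every stage has $r(W)=1$.

An {\em interval} is a subword of a stage, together with the times at its ends and between its letters. A single time is an interval with the empty word. Let $B_I(n)$ be the longest interval which contains the time $n$ and uses only letters from $I$. If its alphabet is all of $I$, we say that $I$ is {\em full} at $n$, and call $B_I(n)$ an {\em $I$-block}. Distinct $I$-blocks are disjoint. Call a proper subset $I$ of $[k]$ {\em carried} if it is full throughout some persistent set.

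\begin{lem}\label{lem:restrict}
If $I$ is carried, then $(\mu_i)_{i\in I}$ is admissible. In particular, $G_I$ is virtually polycyclic.
\end{lem}

\noindent{\sc Proof:} Assume that $I\ne\emptyset$. Call an $I$-block {\em active} if the walk is in $G_I$ when the block begins. An $I$-block which is not active contains no visit to $e$.

Run the walk, and then replace the steps in all active blocks by fresh independent steps with the same distributions. Whether a block is active is decided before it begins, so the new walk has the same law as the old one. It also has the same process of cosets $G_IS_n$, and hence the same active blocks.

Condition on the old walk. If there are infinitely many active blocks, then the new walk, watched only during these blocks, is a staged walk on $G_I$ for the family $(\mu_i)_{i\in I}$. Its jumps are the products of the old steps and jumps between successive active blocks, and these lie in $G_I$. By Fubini's theorem, for some realization of the old walk this staged walk has a persistent set. Now apply the induction hypothesis. \Cox

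Next we organize the blocks. If $J\ne[k]$ is full at $n$, then $B_J(n)$ is adjacent within its stage to a letter $i\notin J$, and $J\cup\{i\}$ is full at $n$. Thus if $I\ne[k]$ is full throughout a persistent set $T$, we may pass to a persistent subset, again called $T$, throughout which all members of a fixed chain
\begin{equation}\label{eq:chain}
I=J_0\subset J_1\subset\cdots\subset J_q=[k],\qquad|J_p\setminus J_{p-1}|=1,
\end{equation}
are full. For $n\in T$ put
$$r_p(n)=r(B_{J_p}(n)),\qquad\Lambda(n)=\prod_{p=1}^q\,(r_p(n)+1).$$
These depend only on the $I$-block of $n$, and $r_q=1$.

A $J_p$-block $B$ contains at most $r(B)+1$ of the $J_{p-1}$-blocks. Indeed, each of them except the last, together with the letter following it, has alphabet $J_p$. Hence the sum of $1/\Lambda$ over the $I$-blocks of one stage which meet $T$ is at most 1. Consequently, for every $x>0$:
\begin{equation}\label{eq:kraft}
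\mbox{in each stage, at most $x$ of the $I$-blocks meeting $T$ have $\Lambda\le x$.}
\end{equation}

Let $m_T(n)$ be the number of stages which meet $T$, up to and including the stage of $n$. For $J\ne[k]$ put $\beta(J)=21^{k-1-|J|}$. Call $J$ {\em long} if there is a persistent set $T$ throughout which $J$ is full and
\begin{equation}\label{eq:long}
r(B_J(n))\ge m_T(n)^{20\beta(J)}.
\end{equation}
Condition (\ref{eq:long}) is inherited by subsets of $T$, since shrinking $T$ can only decrease $m_T$. The empty set of letters is long.

Suppose that none of $J_1,\ldots,J_{q-1}$ in (\ref{eq:chain}) is long, and let $T'\subseteq T$ be persistent. Then for $1\le p<q$, the set of $n\in T'$ with $r_p(n)\ge m_{T'}(n)^{20\beta(J_p)}$ is not persistent. Remove these sets. Since $\sum_{p=1}^{q-1}20\beta(J_p)=\beta(I)-1$, we find that
\begin{equation}\label{eq:poly}
\{n\in T':\Lambda(n)\le2^k\,m_{T'}(n)^{\beta(I)-1}\}\quad\mbox{is persistent.}
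\end{equation}

The next lemma is the heart of the proof.

\begin{lem}\label{lem:struct}
Let $I$ be maximal under inclusion among long sets. Then $G$ is virtually polycyclic, and $G_I$ has a subgroup $N$ of finite index such that $N$ is normal in $G$ and $G/N$ is virtually nilpotent.
\end{lem}

\noindent{\sc Proof:} Put $H=G_I$ and $\beta=\beta(I)$. By Lemma~\ref{lem:restrict}, $H$ is virtually polycyclic. Take a persistent set $T$ satisfying (\ref{eq:long}) for $I$, with a chain (\ref{eq:chain}). Let $W_1,W_2,\ldots$ be the stages which meet $T$. By (\ref{eq:kraft}) and (\ref{eq:poly}), there is a persistent $T_1\subseteq T$ such that
\begin{equation}\label{eq:few}
W_m\mbox{ contains at most $2^km^{\beta-1}$ of the $I$-blocks meeting $T_1$.}
\end{equation}
On the other hand, each $W_j$ contains an $I$-block $B_j$ with $r(B_j)\ge j^{20\beta}$.

Let $n$ be a time in $W_m$, with $m$ large. Write
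$$S_n=Z_0Y_0Z_1Y_1\cdots Z_tY_tZ_{t+1},$$
where the $Y_i$ are the increments of the blocks $B_j$ with $j$ even and $m/2\le j<m$. Then $t\ge m/5$. Each of $Z_1,\ldots,Z_t$ includes a whole stage, so it is spanning for $G$.

Let $\Pi$ be the matrix of Lemma~\ref{lem:mix} for the action of $H$ on $\Omega=H\backslash G$, and define
$$f_0=\delta_HP_{Z_0}\Pi,\qquad f_i=f_{i-1}P_{Z_i}\Pi.$$
These functions are nonnegative and $H$-invariant, with $\|f_i\|_1\le1$. In a product of doubly substochastic matrices, changing each entry of one factor by at most $\ee$ changes each entry of the product by at most $\ee$. Replacing the $P_{Y_i}$ by $\Pi$ one at a time therefore gives
$$\P[S_n\in H]\le\|f_t\|_\infty+Cm^{1-5\beta}.$$
An $I$-block can contain a visit to $e$ only if it begins in $H$. By (\ref{eq:few}) and Borel--Cantelli, the persistence of $T_1$ thus rules out any bound
\begin{equation}\label{eq:no}
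\|f_t\|_\infty\le Ct^{-\beta-1}\qquad\mbox{with $C$ independent of $n$.}
\end{equation}

\medskip\noindent{\em Step 1: $H$ is commensurated.} The $H$-orbit of the point $Hg$ has size $|H:H\cap g^{-1}Hg|$. If this is finite, then $H\cap g^{-1}Hg$ also has finite index in $g^{-1}Hg$, by comparison of Hirsch lengths. Hence each $f_i$ is supported on $H\backslash D$, where $D$ is the commensurator of $H$.

Suppose that $D\ne G$. Then $D$ contains no set $Ug$ with $e\in U$ and $U$ generating $G$, so $\P[Z_i\in D]\le1-\theta$ for $1\le i\le t$. It follows that $\|f_t\|_1\le(1-\theta)^t$. This gives (\ref{eq:no}), a contradiction.

\medskip\noindent{\em Step 2: the modular function of $H$ is trivial.} Suppose that it is not. The idea is that an $I$-block performed where $\Delta$ is large spreads the walk over many cosets, and later steps cannot undo this.

Let $I_*$ be the set of letters $i$ with $\Delta=1$ on $\mathrm{supp}\,\mu_i$. Then $I\subseteq I_*\ne[k]$. Shrink $T_1$ so that the intervals $B_{I_*}(n)$, $n\in T_1$, all have the same alphabet $J$, and are all adjacent to the same letter $i_*\notin I_*$. Call these intervals {\em plateaus}; the value of $\Delta(S_n)$ is constant on each of them. The group $K=G_J$ contains $H$, and it is virtually polycyclic by Lemma~\ref{lem:restrict}.

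By (\ref{eq:few}), the stages $W_1,\ldots,W_m$ contain at most $2^km^\beta$ plateaus. So by (\ref{eq:long}),
\begin{equation}\label{eq:plateau}
\mbox{the $j$th plateau contains an $I$-block $B$ with $r(B)\ge cj^{20}$.}
\end{equation}
This remains true if we discard plateaus and renumber the rest.

We now isolate a fair coin between consecutive plateaus. Keep either the odd or the even plateaus, choosing a class which is persistent. There is then an occurrence of $i_*$ in every gap; select one in each. Fix $s\in\mathrm{supp}\,\mu_{i_*}$ with $\delta=|\log\Delta(s)|>0$. Write $\mu_{i_*}$ as a mixture which gives positive weight to the uniform distribution on $\{e,s\}$. Mark a plateau if the selected step following it is drawn from this uniform component.

The mark of a plateau is independent of everything up to the end of that plateau. By the conditional Borel--Cantelli lemma, with positive probability infinitely many marked plateaus contain visits to $e$. Condition on the marks, and on all steps except the uniform steps and the steps inside plateaus. By Fubini's theorem we can fix these values so that the marked plateaus are persistent for the conditioned walk, whose steps are still independent.

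Keep only the marked plateaus, numbered $0,1,2,\ldots$. On the $j$th one, $\log\Delta(S_n)=\delta\eta_j$, where
$$\eta_j=d_j+\xi_1+\cdots+\xi_j,$$
the $d_j$ are constants, and the $\xi_j$ are independent and uniform on $\{0,1\}$. The steps inside plateaus are independent of $\xi=(\xi_j)$.

We next bound from below the orbits of $H$ on $K\backslash G$. By (A), $H$ has a subgroup $N_1$ of finite index which is normal in $K$. For $g\in G$, the group $L=K\cap gHg^{-1}$ is commensurable with $H$. Its image in $K/N_1$ is therefore finite, and has order at most a constant $b$. Thus $[L:H]\le[L:N_1]\le b$, and the $H$-orbit of $Kg$ has size
$$[gHg^{-1}:L]=\Delta(g)/[L:H]\ge\Delta(g)/b.$$

Condition on $\xi$. By (\ref{eq:plateau}) and Lemma~\ref{lem:mix}, after plateau $i\ge1$ no coset of $K$ has probability greater than $be^{-\delta\eta_i}+Ci^{-5}$. Later steps are doubly stochastic and preserve this bound. A plateau containing a visit to $e$ must begin in $K$, so for $1\le i<j$,
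$$\P[\mbox{plateau $j$ contains a visit to $e$}\mid\xi]\le\one_{\{\eta_j=0\}}\,(be^{-\delta\eta_i}+Ci^{-5}).$$

For $y=1,2,\ldots$ let $\tau_y=\min\{i\ge y:\eta_i>y\}$, possibly infinite, and let $V_y$ count the $j\le\tau_y$ with $\eta_j=0$. Use $i=\tau_y$ when $\tau_y<j\le\tau_{y+1}$. The expected number of plateaus containing a visit is then at most
$$\E V_1+\sum_{y\ge1}(be^{-\delta y}+Cy^{-5})\,\E V_{y+1}.$$
Lemma~\ref{lem:barrier}, proved at the end of the section, states that $\E V_y\le Cy^3$. The sum is therefore finite, contradicting persistence.

\medskip\noindent{\em Step 3: polynomial growth.} Return to the unconditioned walk and the functions $f_i$. A finite generating set $U$ of $G$ defines a graph on $G/H$, in which distinct cosets $gH$ and $g'H$ are adjacent when $g^{-1}g'\in HU^{\pm1}H$. It is connected, $G$ acts transitively on it, and it is locally finite by Step 1. Take $d=4\beta+4$ in (B). We claim that one of these graphs satisfies the hypothesis of (B).

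Suppose not. Let $f=f_i\ne0$ and $u_i=\|f\|^2\le1$, and write $\|fP_{Z_{i+1}}\|^2=(1-\ee)u_i$. By Lemma~\ref{lem:norm}$(i)$, $\ell_f\le\sqrt\ee/\theta$ on some finite generating set $U$. Since $\ell_f=0$ on $H$, we have $\ell_f\le r\sqrt\ee/\theta$ on the ball of radius $r$ about $H$ in the corresponding graph.

Take $r=\max\{r_0,\lceil(2/u_i)^{1/d}\rceil\}$. This ball has more than $2/u_i$ vertices. By Step 2 and Lemma~\ref{lem:norm}$(ii)$, it follows that $r\sqrt\ee/\theta>1$, so $\ee\ge cu_i^{2/d}$. As $u_{i+1}\le(1-\ee)u_i$, (\ref{eq:rec}) gives $\|f_t\|_\infty\le u_t^{1/2}\le Ct^{-d/4}$. This is (\ref{eq:no}), and the claim is proved.

Let $M$ be the normal subgroup given by (B). Then $M\cap H$ has finite index in $M$, so $M$ is virtually polycyclic. Since $G/M$ is finitely generated and virtually nilpotent, $G$ is virtually polycyclic too. By (A), $H$ has a subgroup $N$ of finite index which is normal in $G$. The image of $M$ in $G/N$ is finite. So a torsion-free subgroup of finite index in $G/N$ embeds in $G/MN$, and $G/N$ is virtually nilpotent. \Cox

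\noindent{\sc Proof of Theorem~\ref{th:main}} (continued): It remains to reduce the Hirsch length of the quotient to at most 2. Let $I_0$ be a maximal long set. Among the carried sets $I\supseteq I_0$ for which $G_I$ is commensurated, choose a maximal one; $I_0$ itself qualifies. Let $N$ now be the largest normal subgroup of $G$ contained in $G_I$. By (A) it has finite index in $G_I$, and by Lemma~\ref{lem:struct} the group $Q=G/N$ is virtually nilpotent.

If $h(Q)\le2$ then $G_I\prec G$, and (\ref{eq:claim}) follows from Lemma~\ref{lem:restrict}. Assume therefore that $h(Q)\ge3$. Take a persistent set $T$ with a chain (\ref{eq:chain}) for $I$. By the maximality of $I_0$, none of $J_1,\ldots,J_{q-1}$ is long. By the maximality of $I$, the subgroup $K=G_{J_1}/N$ either equals $Q$ or is not commensurated in $Q$.

For $L\ge1$, call a stage {\em $L$-rich} if it contains at least $L$ disjoint subwords with alphabet $J_1$. We claim that if at least $a-1$ such stages precede the stage of $n$, then
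\begin{equation}\label{eq:sharp}
\P[S_n\in G_I]\le C\,(L^{-1}a^{-3/2}+e^{-ca}).
\end{equation}

Follow the squared $\ell^2$ norm of the law of the walk in $Q$, which never increases. Suppose that it falls from $u$ to $(1-\ee)u$, with $\ee\le1/2$, between the start of one $L$-rich stage and the end of the next. Across one of the $L$ subwords of the first stage, it falls by at most $\ee u/L$. Let $f$ be the law at the start of that subword, so that $\|f\|^2\ge u/2$.

Apply Lemma~\ref{lem:norm}$(i)$ to this same $f$ twice: first with the increment of the subword, and then with the increment from the start of the subword to the end of the second stage. We obtain
\begin{align*}
\ell_f&\le\theta^{-1}\sqrt{2\ee/L}&&\mbox{on a finite generating set of $K$},\\
\ell_f&\le\theta^{-1}\sqrt{2\ee}&&\mbox{on a finite generating set of $Q$}.
\end{align*}
By Lemma~\ref{lem:norm}$(ii)$ with $H=N$, at most $4/u$ elements of $Q$ have $\ell_f\le1$. In particular $\ee>0$. For small $\ee$, Lemma~\ref{lem:growth} below provides at least $cL\ee^{-3/2}$ such elements. In all cases, then,
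$$\ee\ge c\min\{1,(Lu)^{2/3}\}.$$

After $t$ successive pairs of $L$-rich stages, the squared norm is consequently at most $C(L^{-1}t^{-3/2}+e^{-ct})$. Indeed, either it stays above $1/L$ and falls geometrically during the first half of the pairs, or (\ref{eq:rec}) applies to $Lu$ during the second half. Now write $S_n=ZZ'$, where each of the independent factors includes $\lfloor(a-1)/4\rfloor$ pairs. By Cauchy--Schwarz, every point probability of $ZZ'$ in $Q$ is at most the product of the $\ell^2$ norms of the two laws. Since $G_I/N$ is finite, this proves (\ref{eq:sharp}).

For the rest of the proof, ``block'' means an $I$-block meeting $T$. Rank the blocks of each stage in order of increasing $\Lambda$, breaking ties arbitrarily. Give a block the {\em type} $(j,a)$ if its rank lies in $[2^j,2^{j+1})$ and its stage is the $a$th stage having at least $2^j$ blocks. The type determines the stage, and each type has at most $2^j$ blocks. By (\ref{eq:kraft}), a block of type $(j,a)$ has $\Lambda\ge2^j$.

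Every block is adjacent to an occurrence of the letter of $J_1\setminus I$. Using alternate blocks, we see that a stage with at least $2^j$ blocks is $\lceil2^{j-1}\rceil$-rich. By (\ref{eq:sharp}), the expected number of blocks with $a>j^3$ which contain a visit to $e$ is at most
$$C\sum_{j\ge0}\ \sum_{a>j^3}(a^{-3/2}+2^je^{-ca})<\infty.$$
Hence the set $T'$ of times of $T$ lying in blocks with $a\le j^3$ is persistent.

Let $n\in T'$ lie in a block of type $(j,a)$. Every stage counted by $m_{T'}(n)$ contains a block of some type $(j',a')$ with $a'\le j'^3$. If $j'\ge j$, the stage has at least $2^j$ blocks, and there are at most $a\le j^3$ such stages. The types with $j'<j$ account for at most $\sum_{j'<j}j'^3$ stages. Thus
$$m_{T'}(n)\le j^4,\qquad\mbox{while}\qquad\Lambda(n)\ge2^j.$$
So $j$ is bounded on the set in (\ref{eq:poly}). Since $a\le j^3$, that set is finite and cannot be persistent. This contradiction proves (\ref{eq:claim}). \Cox

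We close the section with the two lemmas used above. The first concerns coin tossing with an arbitrary deterministic drift.

\begin{lem}\label{lem:barrier}
Let $\eta_j=d_j+\xi_1+\cdots+\xi_j$ for $j\ge0$, where the $d_j$ are real constants and the $\xi_j$ are independent and uniform on $\{0,1\}$. For an integer $y\ge1$ let $\tau=\min\{j\ge y:\eta_j>y\}$. Then, with an absolute constant $C$,
$$\E\,\#\{j\le\tau:\eta_j=0\}\le Cy^3.$$
\end{lem}

\noindent{\sc Proof:} Let $w$ range over $w_0,2w_0,4w_0,\ldots$, where $w_0=1000y^3$. For $w\le j$ put $R_{j,w}=\xi_{j-w+1}+\cdots+\xi_j-w/2$, and call $w$ {\em typical for $j$} if $R_{j,w}\le w^{2/3}$. Let $j\ge w_0$. By Hoeffding's inequality, applied to the largest $w\le j$, the probability that no $w$ is typical is at most $\exp(-j^{1/3})$.

Let $A_{j,w}$ be the event that $\tau>j-w$, that $\eta_j=0$, and that $w$ is the smallest typical value. Condition on $\xi_1,\ldots,\xi_{j-w}$, and suppose that $\tau>j-w$. The equation $\eta_j=0$ now prescribes a value $\rho$ for $R_{j,w}$. The event $A_{j,w}$ requires $\rho$ to be a possible value with $\rho\le w^{2/3}$. For $x=\rho,\ldots,\rho+y$,
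$$\frac{\P[R_{j,w}=x+1]}{\P[R_{j,w}=x]}=\frac{w/2-x}{w/2+x+1}\ge1-5w^{-1/3}\ge\frac12.$$
Since $y+1\le w^{1/3}/5$, this gives $\P[R_{j,w}=\rho]\le4\,\P[R_{j,w}=\rho+y+1]$. On the latter event $\eta_j=y+1$, and so $\tau\le j$.

If $w>w_0$, then $A_{j,w}$ also requires $R_{j,w/2}>(w/2)^{2/3}$. Given $R_{j,w}=\rho$, this exceeds the conditional mean $\rho/2$ by at least $w^{2/3}/10$. By the inequality of Hoeffding (1963) for sampling without replacement, its conditional probability is at most $\exp(-cw^{1/3})$. Hence
$$\P[A_{j,w}]\le4\kappa_w\,\P[j-w<\tau\le j],$$
where $\kappa_{w_0}=1$ and $\kappa_w=\exp(-cw^{1/3})$ for $w>w_0$. Summing over $j$ and then over $w$ bounds the expectation by
$$w_0+\sum_j\exp(-j^{1/3})+4\sum_ww\kappa_w\le Cy^3.$$
\Cox

\begin{lem}\label{lem:growth}
Let $Q$ be finitely generated and virtually nilpotent, with $h(Q)\ge3$. Let $K$ be either $Q$ or a subgroup which is not commensurated. There is a constant $c=c(Q,K)>0$ with the following property. Suppose that $0<\alpha\le\gamma\le c$, and that a length $\ell$ is at most $\alpha$ on a finite generating set of $K$ and at most $\gamma$ on a finite generating set $U$ of $Q$. Then
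$$\#\{x\in Q:\ell(x)\le1\}\ge c\,\alpha^{-2}\gamma^{-1}.$$
\end{lem}

\noindent{\sc Proof:} Let $Q_0$ be a torsion-free nilpotent normal subgroup of finite index $b$. Call two nontrivial elements of $Q_0$ {\em independent} if the cyclic groups they generate intersect trivially. The group $K$ is infinite, since finite subgroups are commensurated. By Schreier's lemma, $K\cap Q_0$ is generated by finitely many nontrivial elements of length at most $2b\alpha$.

If two of these generators are independent, call them $g$ and $g'$. Otherwise they all have a common nontrivial power. They then lie in a single one-parameter subgroup of the Mal'cev completion of $Q_0$, and generate a cyclic group. In this case let $g$ be any one of them. Then $\langle g\rangle$ has finite index in $K$, so $K\ne Q$, and $\langle g\rangle$ is not commensurated. Hence $g'=sgs^{-1}$ is independent of $g$ for some $s\in U$. In both cases,
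$$\ell(g^ig'^j)\le2b(i+j)\alpha+2\gamma\qquad(i,j\ge0).$$

We next find elements $z_t$, $t\ge1$, with $\ell(z_t)\le Ct\gamma$, such that the products $g^ig'^jz_t$ are all distinct. Put $M=\langle g,g'\rangle$. If $g$ and $g'$ commute, then $M\cong\Z^2$ has infinite index in $Q$. We may then take $z_t$ to be a product of $t$ elements of $U^{\pm1}$, with $Mz_t$ at distance $t$ from $M$ in the Schreier graph. If they do not commute, then $M/[M,M]\cong\Z^2$, because a finitely generated nilpotent group whose abelianization has rank at most 1 has a finite commutator subgroup. In this case take $z_t=[g,g']^t$.

For a small constant $c'$ and all sufficiently small $\gamma$, the products with $1\le i,j\le c'/\alpha$ and $1\le t\le c'/\gamma$ have length at most 1. \Cox

\section{A recurrent walk with two step distributions on a group of exponential growth}

For $A\in GL_d(\Z)$, the group $G_A=\Z^d\rtimes_A\Z$ is polycyclic of Hirsch length $d+1$. It has exponential growth if $A$ has an eigenvalue off the unit circle.

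\begin{pr}
$(i)$ If $d=2$, then the lazy simple random walks on the subgroups $\Z^2$ and $\Z$ of $G_A$ have a recurrent interlacing.

$(ii)$ If $d=3$ and the characteristic polynomial of $A$ is irreducible over the rationals, then three distributions are necessary and sufficient for recurrence, although $h(G_A)=4$.
\end{pr}

\noindent{\sc Proof:} For $(i)$, apply Proposition~\ref{pr:rec} to the chain $\{e\}\prec\Z^2\prec G_A$. For $(ii)$, the chain $\{e\}\prec\Z^2\prec\Z^3\prec G_A$ shows that three distributions suffice. If two sufficed, Corollary~\ref{cor:groups} would give a normal subgroup of Hirsch length exactly 2. Its intersection with $\Z^3$ would be $A$-invariant of rank 1 or 2, which is impossible. \Cox

The answer depends on the distributions as well as on the group. Let $x,y$ be the standard generators of the Heisenberg group, and let $z=[x,y]$. Every interlacing of the lazy simple random walks on $\langle x\rangle$ and $\langle y\rangle$ is transient, since the Hirsch length is 3 and neither subgroup is commensurated. If $\langle x\rangle$ is enlarged to $\langle x,z\rangle\cong\Z^2$, a recurrent interlacing exists.

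\medskip\noindent{\bf Remark:} Neither condition on the individual $\mu_i$ in (\ref{eq:ass}) can be dropped. Without laziness, the point masses at the three generators of $\Z_2*\Z_2*\Z_2$ are symmetric, and using each twice in succession brings the walk back to $e$. For finite generation, consider $\Z_2\wr\Z$. By Dudley (1962), its lamp subgroup carries an irreducible recurrent walk, which we may make lazy. Alternating sufficiently long stretches of this walk with single steps of lazy simple random walk on $\Z$ gives recurrence, as in Proposition~\ref{pr:rec}. We do not classify the groups that arise when the $G_{\{i\}}$ may be infinitely generated.

\begin{thebibliography}{99}

\bibitem{BPP}
Benjamini, I., Pemantle, R. and Peres, Y. (1996). Random walks in varying dimensions. {\em J. Theoret. Probab.} {\bf 9}, 231--244. arXiv:math/0404085.

\bibitem{CKRW}
Caprace, P.-E., Kropholler, P., Reid, C. and Wesolek, P. (2020). On the residual and profinite closures of commensurated subgroups. {\em Math. Proc. Cambridge Philos. Soc.} {\bf 169}, 411--432. arXiv:1706.06853.

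\bibitem{CS}
Coulhon, T. and Saloff-Coste, L. (1993). Isop\'erim\'etrie pour les groupes et les vari\'et\'es. {\em Rev. Mat. Iberoamericana} {\bf 9}, 293--314.

\bibitem{Du}
Dudley, R. M. (1962). Random walks on abelian groups. {\em Proc. Amer. Math. Soc.} {\bf 13}, 447--450.

\bibitem{ENP}
Eldan, R., Nazarov, F. and Peres, Y. (2018). How many matrices can be spectrally balanced simultaneously? {\em Israel J. Math.} {\bf 224}, 385--406.

\bibitem{Ho}
Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. {\em J. Amer. Statist. Assoc.} {\bf 58}, 13--30.

\bibitem{Ng}
Nguyen, H. H. (2015). Anti-concentration of inhomogeneous random walks. arXiv:1508.01393.

\bibitem{PPS}
Peres, Y., Popov, S. and Sousi, P. (2013). On recurrence and transience of self-interacting random walks. {\em Bull. Braz. Math. Soc.} {\bf 44}, 841--867.

\bibitem{PS}
Pittet, C. and Saloff-Coste, L. (2003). Random walks on abelian-by-cyclic groups. {\em Proc. Amer. Math. Soc.} {\bf 131}, 1071--1079.

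\bibitem{Se}
Segal, D. (1983). Polycyclic groups. Cambridge University Press: Cambridge.

\bibitem{Ta}
Tao, T. (2017). Inverse theorems for sets and measures of polynomial growth. {\em Quart. J. Math.} {\bf 68}, 13--57.

\bibitem{TT}
Tessera, R. and Tointon, M. (2021). A finitary structure theorem for vertex-transitive graphs of polynomial growth. {\em Combinatorica} {\bf 41}, 263--298. arXiv:1908.06044.

\bibitem{Va}
Varopoulos, N. Th. (1986). Th\'eorie du potentiel sur des groupes et des vari\'et\'es. {\em C. R. Acad. Sci. Paris S\'er. I} {\bf 302}, 203--205.

\bibitem{Wo}
Woess, W. (2000). Random walks on infinite graphs and groups. Cambridge University Press: Cambridge.

\end{thebibliography}
\end{document}
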